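# A short proof of Shearer's bound for bisections of $C_4$-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hou, Wu and Zhong proved that every connected $\{C_4,C_6\}$-free graph with $m$ edges and minimum degree at least 2 has a bisection of size at least $m/2+\Omega(\sum_v\sqrt{d_v})$. We give a short, elementary and self-contained proof that needs neither connectivity nor the exclusion of $C_6$. A small modification gives the same bound for all $C_{2k}$-free graphs of minimum degree at least $k$, which solves a problem of Hou, Lin and Zeng.

## 1. Introduction

Throughout, $G$ is a finite simple graph with vertex set $V$, $n$ vertices, $m$ edges and adjacency matrix $A$. A vertex $v$ has neighbourhood $N(v)$ and degree $d_v$. A *bisection* is a partition of $V$ into two parts whose cardinalities differ by at most one. Its *size* is the number of edges between the parts. We write

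$$\beta(G)=(\text{maximum size of a bisection of }G)-\frac m2,\qquad S=\sum_{v\in V}\sqrt{d_v}.$$

### Previous results

Shearer [10] proved that triangle-free graphs have a cut, not necessarily balanced, of size $m/2+\Omega(S)$. Alon, Krivelevich and Sudakov [3] extended this to graphs with sparse neighbourhoods. For bisections, Lin and Zeng [9] proved $\beta(G)=\Omega(S)$ for $\{C_4,C_6\}$-free graphs with a perfect matching. Hou, Wu and Zhong replaced the matching by a degree condition.

**Theorem (Hou, Wu and Zhong [7]).** *There is a constant $\xi>0$ such that every connected $\{C_4,C_6\}$-free graph with minimum degree at least 2 satisfies $\beta(G)\ge\xi S$.*

Their proof, the only one I know of, runs a two-stage random algorithm on a carefully chosen pairing of the vertices. It classifies seven types of dependence between pairs, and then treats four cases using several inequalities for products of binomial tails. Sparse graphs are handled separately by a theorem of Hou and Yan [8].

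Later, Hou, Lin and Zeng [6] used hyperplane rounding to prove $\beta(G)\ge cS-2m\sqrt{\Delta/n}$ for graphs with sparse neighbourhoods and maximum degree $\Delta$. The error term dominates when $\Delta$ is large, so this does not contain the theorem above. They also proved $\beta(G)=\Omega_k(m^{(2k+1)/(2k+2)})$ for $C_{2k}$-free graphs of minimum degree at least $k$. They posed as an open problem the bound $\beta(G)=\Omega(S)$ for $C_{2k}$-free graphs of large minimum degree, especially for $C_4$-free graphs.

### What is new

The main contribution is a short proof of the following theorem, which contains the theorem of Hou, Wu and Zhong.

**Theorem 1.** *Every $C_4$-free graph with minimum degree at least 2 has a bisection of size at least*

$$\frac m2+\frac1{40000}\sum_{v\in V}\sqrt{d_v}.$$

The whole proof is in Section 2. It uses no matchings, no binomial estimates and no outside result beyond Hölder's inequality. The constant is not optimized.

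Section 3, which is not needed for Theorem 1, adapts the argument to solve the problem from [6] for every $k$.

**Theorem 2.** *For every $k\ge2$ there is $c_k>0$ such that every $C_{2k}$-free graph with minimum degree at least $k$ satisfies $\beta(G)\ge c_kS$.*

The degree condition is best possible, as the example $K_{k-1,n-k+1}$ from [6] shows: it has $\beta=O(k^2)$ and $S\ge n$.

### The idea

Give each vertex a random sign, and push each vertex of high degree slightly away from the majority sign of its neighbours. Make the resulting vector sum to zero by subtracting a constant on the low-degree half of the vertices. Then round it to a bisection.

Reacting to the majority of the neighbours is Shearer's idea [10], and our random vector is a bounded analogue of the vectors used for hyperplane rounding in [5, 6]. The last step is the pipage rounding of Ageev and Sviridenko [1]. Low-degree vertices are also used to restore balance in [6], with a worst-case charge for each vertex moved. The new point is to restore balance *before* rounding, by a *linear* map, so that its effect can be computed exactly.

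## 2. Proof of Theorem 1

**Lemma 3 (rounding).** *For any graph $G$, if $x\in[-1,1]^V$ and $\sum_vx_v=0$, then $\beta(G)\ge-\frac14x^{\top}Ax$.*

*Proof.* Suppose that two coordinates $x_u,x_v$ lie in $(-1,1)$, and replace them by $x_u+t$ and $x_v-t$. Then $x^{\top}Ax$ is a concave function of $t$, because the coefficient of $t^2$ is $-2A_{uv}$. So we can move $t$ in one of the two directions until one of these coordinates reaches $\pm1$, without increasing $x^{\top}Ax$.

Repeat this until at most one coordinate lies in $(-1,1)$. If one remains, it equals $0$, since the sum is still zero. The form is affine in that coordinate, so we can change it to $1$ or $-1$ without increasing the form. Now $x\in\{\pm1\}^V$ and $|\sum_v x_v|\le1$, so $x$ defines a bisection. Its size is $\frac m2-\frac14x^{\top}Ax$. ∎

Let $G$ be $C_4$-free with minimum degree at least 2. Thus any two distinct vertices have at most one common neighbour.

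Applying Lemma 3 with the values $1$ and $-1$ at the ends of an edge, and $0$ elsewhere, gives $\beta(G)\ge\frac12$. So we may assume that $S\ge1000$. Since $n\le S\le n^{3/2}$, we then have $n\ge100$.

### Step 1: low and high vertices

Let $L$ consist of $\ell=\lceil n/2\rceil$ vertices of smallest degree, and let $D=\max_{v\in L}d_v$. Put

$$p_v=\frac{|N(v)\cap L|}{\ell}\quad(v\in V),\qquad \rho=\frac1\ell\sum_{v\in L}p_v .$$

Note that $0\le\rho\le\min\{1,D/\ell\}$. Define

$$H=\{v\notin L: p_v\le\tfrac14\},\qquad T=\sum_{v\in H}\sqrt{d_v}.$$

At most four vertices have $p_v>\frac14$, since the neighbourhoods of five such vertices would cover more than $\frac54\ell-\binom52\ge\ell$ vertices of $L$. The vertices outside $L$ are the $\lfloor n/2\rfloor$ of largest degree, so

$$T\ \ge\ \frac{\lfloor n/2\rfloor}{n}\,S-4\sqrt n\ \ge\ 0.49\,S-4\sqrt S\ \ge\ \frac S3. \tag{1}$$

### Step 2: random signs and majorities

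Let $\varepsilon\in\{\pm1\}^V$ be uniformly random, and put $X_v=\sum_{u\in N(v)}\varepsilon_u$. Let $f_v=\operatorname{sgn}X_v$ for $v\in H$, where $\operatorname{sgn}0=0$, and let $f_v=0$ for $v\notin H$.

For $v\in H$ put $a_v=\mathbb E|X_v|/d_v$. Then for every $u\in V$,

$$\mathbb E[\varepsilon_uf_v]=A_{uv}a_v,\qquad\text{and}\qquad \frac1{2\sqrt{d_v}}\le a_v\le\frac1{\sqrt{d_v}}. \tag{2}$$

The identity follows from $X_vf_v=|X_v|$, by symmetry among the neighbours of $v$ and independence from the other signs. The bounds follow from $\mathbb EX_v^2=d_v$, $\mathbb EX_v^4\le3d_v^2$ and Hölder's inequality, which gives

$$(\mathbb E|X_v|)^2\le\mathbb EX_v^2\le(\mathbb E|X_v|)^{2/3}(\mathbb EX_v^4)^{1/3}.$$

Now let $u,v\in H$ be distinct. If they have no common neighbour, then $f_u$ and $f_v$ are independent with mean zero. Otherwise they have exactly one common neighbour $w$. Given $\varepsilon_w$, the variables $f_u$ and $f_v$ are then independent, with means $a_u\varepsilon_w$ and $a_v\varepsilon_w$. In both cases

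$$0\le\mathbb E[f_uf_v]\le a_ua_v. \tag{3}$$

### Step 3: balancing

With $\lambda=1/24$, define

$$y=\varepsilon-\lambda f,\qquad z=y-\frac1\ell\Big(\sum_{v\in V}y_v\Big)\mathbf 1_L ,$$

where $\mathbf 1_L$ is the indicator vector of $L$. Then $\sum_vz_v=0$ and $|z_v|\le3(1+\lambda)\le4$. Lemma 3, applied to $z/4$, gives

$$\beta(G)\ge-\tfrac1{64}\,\mathbb E[z^{\top}Az]. \tag{4}$$

Since $A\mathbf 1_L=\ell p$ and $\mathbf 1_L^{\top}A\mathbf 1_L=\ell^2\rho$, we have

$$z^{\top}Az=y^{\top}Wy=\varepsilon^{\top}W\varepsilon-2\lambda\,\varepsilon^{\top}Wf+\lambda^2f^{\top}Wf, \tag{5}$$

where $W$ is the symmetric matrix with entries

$$W_{uv}=A_{uv}-p_u-p_v+\rho .$$

### Step 4: the three terms of (5)

**(a)** Since $\sum_{v\in V}p_v\ge\sum_{v\in L}p_v=\ell\rho$,

$$\mathbb E[\varepsilon^{\top}W\varepsilon]=\operatorname{tr}W=n\rho-2\sum_{v\in V}p_v\le(n-2\ell)\rho\le0 .$$

**(b)** Let $v\in H$. As $v\notin L$, each vertex of $L$ has at most one neighbour in $N(v)$, so $\sum_{u\in N(v)}p_u\le1$. Using $p_v\le\frac14$ and $d_v\ge2$, we get

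$$\sum_{u\in N(v)}W_{uv}\ge d_v-1-\frac{d_v}4\ge\frac{d_v}4 .$$

Hence, by (2),

$$\mathbb E[\varepsilon^{\top}Wf]=\sum_{v\in H}a_v\sum_{u\in N(v)}W_{uv}\ge\frac T8 .$$

**(c)** We have $W_{uv}\le A_{uv}+\rho$ and $f_v^2\le1$. Also $a_ua_v\le1/D$ for $u,v\in H$, since degrees in $H$ are at least $D$. So (3) gives

$$\mathbb E[f^{\top}Wf]\le\sum_{u,v\in H}A_{uv}a_ua_v+\rho|H|+\frac{\rho|H|^2}D .$$

The first term is at most $\sum_{v\in H}d_va_v^2\le|H|$, because $a_ua_v\le(a_u^2+a_v^2)/2$. Each of the other two is also at most $|H|$, because $\rho\le\min\{1,D/\ell\}$ and $|H|\le\ell$. Thus

$$\mathbb E[f^{\top}Wf]\le3|H|\le3T.$$

Substituting (a), (b) and (c) into (5) gives

$$\mathbb E[z^{\top}Az]\le-\frac{\lambda T}4+3\lambda^2T=-\frac T{192}.$$

By (4) and (1), $\beta(G)\ge S/(64\cdot192\cdot3)\ge S/40000$. This proves Theorem 1. ∎

## 3. Longer even cycles: proof of Theorem 2

Let $G$ be $C_{2k}$-free with minimum degree at least $k$. As before $\beta(G)\ge\frac12$, so we may assume that $S$, and hence $n$, is large in terms of $k$. We keep the construction of Section 2, changing only $H$, $f$ and $\lambda$. Write $c_{uv}=|N(u)\cap N(v)|$, so that $c_{vv}=d_v$.

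**Counting common neighbours.** A graph with no path on $2k$ vertices has at most $2k$ times as many edges as vertices. To see this, repeatedly delete an end of a longest path, which has degree less than $2k$.

This applies to $G[N(v)]$, and to the bipartite graph between $N(v)$ and $V\setminus(N(v)\cup\{v\})$. Indeed, in either graph a path on $2k$ vertices would contain a path on $2k-1$ vertices with both ends in $N(v)$, and this would form a $C_{2k}$ with $v$. Therefore, for every $v$,

$$\sum_{u\in N(v)}c_{uv}=2e(G[N(v)])\le4kd_v,\qquad \sum_{u\in V}c_{uv}=\sum_{w\in N(v)}d_w\le d_v+4kd_v+2kn\le7kn. \tag{6}$$

**The set $H$.** Let $H=\{v\notin L:p_v\le\frac1{4k}\}$ and $T=\sum_{v\in H}\sqrt{d_v}$. Summing the second inequality of (6) over $v$ gives $\sum_wd_w^2\le7kn^2$. A vertex with $p_v>\frac1{4k}$ has degree greater than $\frac n{8k}$, so there are at most $448k^3$ such vertices. As in (1),

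$$T\ge0.49\,S-448k^3\sqrt S\ge S/3.$$

**The vector $f$.** For $v\in H$ let $\theta_v=\arcsin(d_v^{-1/2})\in(0,\pi/4]$ and $f_v=\sin(\theta_vX_v)$. Let $f_v=0$ for $v\notin H$. We use the identity $\mathbb E\exp(i\sum_wt_w\varepsilon_w)=\prod_w\cos t_w$. For $v\in H$ it gives $\mathbb E[\varepsilon_uf_v]=A_{uv}a_v$, where now

$$a_v=\sin\theta_v\cos^{d_v-1}\theta_v=\frac{(1-1/d_v)^{(d_v-1)/2}}{\sqrt{d_v}}\ge\frac1{2\sqrt{d_v}}.$$

For $u,v\in H$, possibly equal, and $c=c_{uv}$, it gives

$$\mathbb E[f_uf_v]=\tfrac12\cos^{d_u-c}\theta_u\,\cos^{d_v-c}\theta_v\,\big(\cos^c(\theta_u-\theta_v)-\cos^c(\theta_u+\theta_v)\big).$$

The numbers $\cos(\theta_u-\theta_v)$ and $\cos(\theta_u+\theta_v)$ lie in $[0,1]$, and the first exceeds the second by $2/\sqrt{d_ud_v}$. Hence

$$0\le\mathbb E[f_uf_v]\le\frac{c_{uv}}{\sqrt{d_ud_v}}. \tag{7}$$

**The three terms.** Take $\lambda=1/(72k^2)$. Then (4), (5) and estimate (a) hold unchanged.

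For (b), note that any $k$ distinct vertices have fewer than $k$ common neighbours, because $C_{2k}\subseteq K_{k,k}$. So their values $p_u$ sum to at most $k-1+k/\ell\le k-\frac34$. Since $d_v\ge k$, we may average over the $k$-subsets of $N(v)$ to get $\sum_{u\in N(v)}p_u\le(1-\frac3{4k})d_v$. For $v\in H$ it follows that $\sum_{u\in N(v)}W_{uv}\ge d_v/(2k)$, and so

$$\mathbb E[\varepsilon^{\top}Wf]\ge\frac T{4k}.$$

For (c), use $W_{uv}\le A_{uv}+\rho$ and (7). Bound $1/\sqrt{d_ud_v}$ by $\frac12(1/d_u+1/d_v)$ in the terms containing $A_{uv}$, as in [6], and by $1/D$ in the terms containing $\rho$. Then (6) and $\rho/D\le1/\ell\le 2/n$ give

$$\mathbb E[f^{\top}Wf]\le\sum_{v\in H}\frac1{d_v}\sum_{u\in N(v)}c_{uv}+\frac\rho D\sum_{v\in H}\sum_{u\in V}c_{uv}\le4k|H|+14k|H|\le18kT.$$

Therefore

$$\mathbb E[z^{\top}Az]\le-\frac{\lambda T}{2k}+18k\lambda^2T=-\frac T{288k^3}.$$

Together with (4) and $T\ge S/3$, this proves Theorem 2. ∎

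## 4. The bound in terms of the number of edges

The standard degeneracy argument (see [2, 7]) now recovers both the second main theorem of [7] and the main lower bound of [6].

**Corollary 4.** *Let $k\ge2$ and let $G$ be $C_{2k}$-free. Suppose that either $G$ is $C_4$-free with minimum degree at least 2, or $G$ has minimum degree at least $k$. Then $\beta(G)=\Omega_k\big(m^{(2k+1)/(2k+2)}\big)$.*

*Proof.* Bondy and Simonovits [4] proved that a $C_{2k}$-free graph on $q$ vertices has at most $100kq^{1+1/k}$ edges. Let $r$ be the largest minimum degree of a subgraph of $G$. A subgraph attaining $r$ has $q\le2m/r$ vertices and satisfies $r\le200kq^{1/k}$. Hence $r=O_k(m^{1/(k+1)})$.

Delete the vertices of $G$ one at a time, always choosing one of minimum degree. Let $b_v\le r$ be the degree of $v$ when it is deleted. Then

$$S\ge\sum_v\sqrt{b_v}\ge\sum_v\frac{b_v}{\sqrt r}=\frac m{\sqrt r}=\Omega_k\big(m^{(2k+1)/(2k+2)}\big).$$

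Now apply Theorem 1 or Theorem 2. ∎

## References

1. A. A. Ageev and M. I. Sviridenko, Pipage rounding: a new method of constructing algorithms with proven performance guarantee, *J. Comb. Optim.* 8 (2004), 307–328.
2. N. Alon, Bipartite subgraphs, *Combinatorica* 16 (1996), 301–311.
3. N. Alon, M. Krivelevich and B. Sudakov, MaxCut in $H$-free graphs, *Combin. Probab. Comput.* 14 (2005), 629–647.
4. J. A. Bondy and M. Simonovits, Cycles of even length in graphs, *J. Combin. Theory Ser. B* 16 (1974), 97–105.
5. C. Carlson, A. Kolla, R. Li, N. Mani, B. Sudakov and L. Trevisan, Lower bounds for Max-Cut in $H$-free graphs via semidefinite programming, *SIAM J. Discrete Math.* 35 (2021), 1557–1568.
6. J. Hou, S. Lin and Q. Zeng, Max-Bisections of graphs without even cycles, arXiv:2505.21694 (2025).
7. J. Hou, S. Wu and Y. Zhong, Max-Bisections of graphs without perfect matching, arXiv:2411.11013 (2024).
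8. J. Hou and J. Yan, Max-bisections of $H$-free graphs, *Discrete Math.* 343 (2020), 111590.
9. J. Lin and Q. Zeng, Maximum bisections of graphs without short even cycles, *J. Combin. Theory Ser. A* 180 (2021), 105404.
10. J. B. Shearer, A note on bipartite subgraphs of triangle-free graphs, *Random Structures Algorithms* 3 (1992), 223–226.
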